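\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\title{Constant slope models for liftings of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Adding two points at infinity turns a lifting of a piecewise monotone
circle map of degree one into a countably piecewise monotone interval
map. Misiurewicz and Roth proved that if the lifting is transitive and
has constant slope, then this map has no nondecreasing semiconjugacy to
an interval map of constant slope. We remove both assumptions and give
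a necessary and sufficient condition, valid for every such lifting. For
transitive liftings we find all constant slope models on the line and
the half-line, and we determine which transitive perturbations with
compact support have a model on a bounded interval. No Markov
assumption is made. Finally, we show that the theorem of Misiurewicz
and Roth fails if the turning points of the circle map may accumulate
at one point.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

By the theorems of Parry~\cite{Parry} and of Milnor and
Thurston~\cite{MT}, a continuous interval map with finitely many pieces
of monotonicity and positive entropy has a nondecreasing semiconjugacy
to a map of constant slope (slopes are always taken in absolute value).
Alsed\`a and Misiurewicz~\cite{AM} extended this to piecewise
continuous maps and to graph maps. With countably many pieces the
statement is false, even for continuous transitive maps. Misiurewicz
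and Roth~\cite[Theorem~5.1]{MR} showed this as follows. Let $f$ be a
piecewise monotone circle map of degree one and constant slope, with a
transitive lifting $F$. Let $g$ be the interval map obtained from $F$
by adding fixed points at $\pm\infty$. Then $g$ has no nondecreasing
semiconjugacy to an interval map of constant slope.

Later work concentrated on Markov maps, for which Bobok's
criterion~\cite{Bobok} reduces the problem to eigenvectors of an
infinite matrix. Bobok and Bruin~\cite{BB} related it to the Vere-Jones
classification, and Roth~\cite{Roth} solved it for finitely generated
maps. Misiurewicz and Roth~\cite{MR2} gave an eigenvector criterion for
models on the extended line and half-line. Individual Markov examples
are computed in~\cite{MR2} and~\cite{BR}. However, a lifting need not
be Markov, and these papers do not say how far the theorem of~\cite{MR}
extends. We answer four questions about it.

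The first question is what happens for an arbitrary piecewise monotone
lifting, with no assumption on transitivity or slope. Consider the
points all of whose neighborhoods have arbitrarily long images under
the iterates of $F$, and let $h_S(f)$ be the entropy of $f$ on the
projection of this set. Our main theorem says that $g$ is semiconjugate
to an interval map of constant slope larger than 1 if and only if
\[
h(g)>h_S(f).
\]
Slope 1 occurs only in a degenerate case, which we describe, and
smaller slopes never occur. If $F$ is transitive, then
$h_S(f)=h(f)\ge h(g)$, and we recover the theorem of~\cite{MR}.

The second question is which models a transitive lifting has if we
allow unbounded intervals. We find all of them. A model of slope
$\lambda$ exists if and only if $\log\lambda\ge h(g)$, and a model on
the whole line exists if and only if $\log\lambda\ge h(f)$. For each
slope the models are obtained by combining at most two basic ones.

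The third question is whether the obstruction survives when we break
the translation symmetry. Change a transitive lifting on a compact set,
keeping it transitive. We prove that the new map has a model on a
bounded interval if and only if its entropy is strictly larger than
$h(f)$.

The last question is whether $f$ must have finitely many pieces. It
must. We give a counterexample to the statement of~\cite{MR} in which
the turning points of $f$ accumulate at a single point and all other
assumptions hold.

Several ideas come from elsewhere. The use of eigenmeasures and the
density argument of Lemma~\ref{trap} are from~\cite{MR}. The count in
Lemma~\ref{count} is of the kind used for Hofbauer's Markov
diagrams~\cite{Hof}. Comparing an eigenmeasure with its translate is
the classical route to theorems of Choquet--Deny type~\cite{CD}, and
Lemma~\ref{decay} is analogous to the hyperbolicity of potentials
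in~\cite{LR}. For Markov systems, conformal measures and pressure of
group extensions and other transient systems are studied
in~\cite{St}, \cite{Sh} and~\cite{GJK}.

Section~\ref{notation} fixes the notation and lists the known results
that we use. In Section~\ref{sc} we construct finite eigenmeasures, and
in Section~\ref{nosc} we find the obstructions to their existence. The
two are combined in Section~\ref{lift} into the main result,
Theorem~\ref{main}. Section~\ref{unb} classifies the models on
unbounded intervals (Theorems~\ref{class} and~\ref{models}), and
Section~\ref{pert} treats perturbations (Theorem~\ref{perturb}).
Section~\ref{examp} contains examples on both sides of our thresholds
and the counterexample (Theorem~\ref{counter}).

\section{Notation and definitions}\label{notation}

We write $m$ for the Lebesgue measure, $|I|$ for the length of an
interval, $I_k=[k,k+1]$ for $k\in\Z$, and $\pi:\R\to\R/\Z$ for the
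projection. Intervals are nondegenerate. Topological entropy is denoted
by $h$. The letters $C$ and $c$ stand for positive constants that may
change from line to line.

By a \emph{lifting} we mean a continuous map $F:\R\to\R$ with
$F(x+1)=F(x)+1$ that is piecewise strictly monotone, with finitely many
pieces in each compact interval. The corresponding circle map is $f$. A
\emph{perturbed lifting} is a continuous map $G:\R\to\R$ that is
piecewise monotone in the same sense and agrees with a lifting outside
a compact set. Liftings are a special case. The displacement
$M=\sup|G(x)-x|$ is finite, so $G$ extends to $[-\infty,\infty]$ with
both ends fixed. After a change of coordinates this is a countably
piecewise monotone map $g$ of $[0,1]$. We put $h(G)=h(g)$.

For a nonatomic Borel measure $\nu$ define $T\nu$ by the case $n=1$ of
the formula
\begin{equation}\label{T}
(T^n\nu)(A)=\int\#\big(A\cap G^{-n}(y)\big)\,d\nu(y).
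\end{equation}
The formula then holds for all $n$. A \emph{$\lambda$-eigenmeasure},
where $\lambda>0$, is a nonzero nonatomic measure $\nu$ on $\R$, finite
on compact sets, with $T\nu=\lambda\nu$. The last condition means that
$\nu(G(I))=\lambda\nu(I)$ for every interval $I$ on which $G$ is
monotone. Since $T(\xi\nu)=(\xi\circ G)\,T\nu$, for such $\nu$ and a
nonzero locally integrable density $\xi\ge0$ we have
\begin{equation}\label{RN}
\xi\nu\text{ is a $\lambda$-eigenmeasure}
\iff \xi\circ G=\xi\quad\text{$\nu$-almost everywhere.}
\end{equation}

We say that $I$ \emph{covers} a compact interval $D$ \emph{$r$ times}
under $G^n$ if $I$ has $r$ subintervals with disjoint interiors, each
mapped by $G^n$ onto $D$. In that case every $\lambda$-eigenmeasure
satisfies
\begin{equation}\label{cover}
\nu\big(I\cap G^{-n}(A)\big)\ge r\lambda^{-n}\nu(A)
\quad\text{for Borel sets }A\subset D.
\end{equation}

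We will use the following known results.

\begin{itemize}
\item[(E)] A continuous countably piecewise monotone map of $[0,1]$ has
a nondecreasing semiconjugacy to a map of $[0,1]$ of constant slope
$\lambda$ if and only if it has a finite $\lambda$-eigenmeasure
\cite[Theorem~3.3 and Remark~3.4]{MR}. Here the pieces are the
components of the complement of a closed countable set.

\item[(H)] If an interval covers itself $r$ times under the $n$-th
iterate of a continuous interval map, then the map has a compact
invariant set of entropy at least $\frac1n\log r$, contained in the
first $n$ images of that interval. If the entropy of the map is
positive, it is the supremum of these numbers (Misiurewicz's theorem,
see \cite[Section~4.3]{ALM}). Discarding the two outermost
subintervals, we may use only intervals that avoid the endpoints.

\item[(M)] A transitive continuous interval map that fixes the
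endpoints is mixing \cite[Chapter~VI]{BC}. Thus, if $G$ is transitive,
$I$ is an interval and $W\subset\R$ is compact, then $G^n(I)\supset W$
for all large $n$.

\item[(S)] A continuous interval or circle map with finitely many
pieces and constant slope $\lambda\ge1$ has entropy
$\log\lambda$~\cite{MS}.

\item[(B)] A factor map of compact metric systems with finite fibers
preserves entropy \cite[Theorem~17]{Bowen}.

\item[(A)] If $h(f)>0$, then $F$ has a $\Z$-invariant eigenmeasure with
eigenvalue $e^{h(f)}$. It is the lift of the Stieltjes measure of the
semiconjugacy given by the main theorem of~\cite{AM} for the circle cut
at one point.
\end{itemize}

If $G$ is transitive, then (M), (H) and~\eqref{cover} show that every
$\lambda$-eigenmeasure is positive on all intervals and that
\begin{equation}\label{lower}
\log\lambda\ge h(G)>0.
\end{equation}

For a lifting $F$, fix a locally finite $\Z$-invariant set $P$
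containing the integers and the turning points. We take it so fine that
every \emph{$P$-basic interval} (component of $\R\setminus P$) and its
image are shorter than $1/2$. Put $P_n=\bigcup_{j=0}^nF^{-j}(P)$. The
components of $\R\setminus P_n$ are the \emph{cylinders of order $n$},
or \emph{$n$-cylinders}. If $Z$ is an $n$-cylinder, then $F^n$ is
monotone on $Z$, and each of $Z,F(Z),\dots,F^n(Z)$ lies in a $P$-basic
interval, hence in the interior of some $I_k$. The sequence of these
basic intervals, taken modulo 1, is the \emph{itinerary} of $Z$ and of
its points. By the choice of $P$, the itinerary determines $Z$ up to an
integer translation. Moreover, $F^n$ is injective on $Z+\Z$. So if $y$
is outside the countable set $F^n(P_n)$, then the points of $F^{-n}(y)$
have distinct itineraries.

For a nonempty closed $\Z$-invariant set $X$ with $F(X)\subset X$, let
$N_n(X)$ be the number of $n$-cylinders in $I_0$ whose closures meet
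$X$. Splitting itineraries gives $N_{n+r}(X)\le N_n(X)N_r(X)$, so we
can define
\[
\gamma(X)=\lim_{n\to\infty}\tfrac1n\log N_n(X)
=\inf_{n\ge1}\tfrac1n\log N_n(X).
\]

\begin{lemma}\label{entropy}
We have $\gamma(X)\le h(f|_{\pi(X)})$, with equality if $F$ has
constant slope $\lambda>1$. Moreover, $h(F)\le\gamma(\R)\le h(f)$.
\end{lemma}

\begin{proof}
Fix $q$, and take $\eta>0$ such that all $q$-cylinders are longer than
$2\eta$. A closed ball of radius $\eta$ meets the closures of at most
two of them. Hence $N_{kq}(X)$ is at most $2^k$ times the cardinality
of any $(kq,\eta)$-spanning set for $f|_{\pi(X)}$. This gives
$\gamma(X)\le h(f|_{\pi(X)})+(\log2)/q$, and $q$ is arbitrary. If the
slope is constant, two points in the closure of an $(n+r)$-cylinder
stay $\lambda^{-r}$-close for $n$ steps. So there is an
$(n,\lambda^{-r})$-spanning set with at most $N_{n+r}(X)$ elements,
which gives the opposite inequality. Finally,
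$\#F^{-n}(y)\le N_n(\R)$ for all but countably many $y$, so (H) gives
$h(F)\le\gamma(\R)$.
\end{proof}

The \emph{spreading set} of a lifting $F$ is
\[
S=\big\{x\in\R:\ \sup\nolimits_n|F^n(U)|=\infty
\text{ for every open interval }U\ni x\big\}.
\]
It is closed and $\Z$-invariant, and $F(S)\subset S$ by continuity. We
put $h_S(f)=h(f|_{\pi(S)})$, with $h_S(f)=0$ if $S$ is empty.

\section{Semiconjugacy}\label{sc}

In view of (E), to find a semiconjugacy we have to find a finite
eigenmeasure. We need two ways of doing this. The first one does not
use the finiteness of the number of pieces.

\begin{lemma}\label{bounded}
Let $\mu$ be a $\Z$-invariant $\lambda$-eigenmeasure of a lifting $F$.
If the set of points with bounded trajectories has positive measure,
then $F$ has a finite $\lambda$-eigenmeasure.
\end{lemma}

\begin{proof}
Call this set $Y$, and let $E=\{x\in Y:\limsup_nF^n(x)\in[0,1)\}$. The
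integer translates of $E$ form a partition of $Y$. Therefore
$\mu(E)=\mu(Y\cap[0,1))$, which is positive and finite. Since
$F^{-1}(E)=E$, the restriction $\mu|_E$ is an eigenmeasure
by~\eqref{RN}.
\end{proof}

Now let $G$ be a perturbed lifting and let $B$ be a nonempty open set
with $G^{-1}(B)\subset B$. The finite signed nonatomic measures
concentrated on $B$ form a Banach lattice under the total variation
norm, and $T$ is a bounded positive operator on it. Denote its spectral
radius by $\rho(B)$. If an interval $I\subset B$ covers itself $r$
times under $G^n$, then $\|T^{kn}(m|_I)\|\ge r^k|I|$, so
\begin{equation}\label{radius}
\rho(B)\ge r^{1/n}.
\end{equation}

\begin{lemma}\label{spectral}
Assume that $\lambda=\rho(B)>1$. Assume also that there are compact
sets $W_n$ and numbers $a_n=o(\lambda^n)$ such that
$\#(G^{-n}(y)\setminus W_n)\le a_n$ for all but countably many
$y\in B$. Then $G$ has a finite $\lambda$-eigenmeasure.
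\end{lemma}

\begin{proof}
The spectral radius of a positive operator on a Banach lattice belongs
to its spectrum \cite[Proposition~V.4.1]{Sch}. So if
$z_i\searrow\lambda$, the norms of the positive operators
$(z_i-T)^{-1}$ tend to infinity. Choose probability measures $\sigma_i$
with $\|(z_i-T)^{-1}\sigma_i\|\to\infty$, and normalize
$(z_i-T)^{-1}\sigma_i$ to probability measures $\nu_i$. Then
$\|T\nu_i-\lambda\nu_i\|\to0$, and hence
$\|T^n\nu_i-\lambda^n\nu_i\|\to0$ for every $n$.

By~\eqref{T}, $\limsup_i\nu_i(\R\setminus W_n)\le a_n\lambda^{-n}$.
Thus the sequence is tight, and we may assume that it converges weakly
to a probability measure $\nu$. Every point has an open neighborhood
$U$ on which $G^n$ is at most two-to-one, and by~\eqref{T} again,
$\nu(U)\le\liminf_i\nu_i(U)\le2\lambda^{-n}$. Therefore $\nu$ has no
atoms, and $\nu_i(I)\to\nu(I)$ for every interval $I$. If $G$ is
monotone on $I$, then $\nu_i(G(I))-\lambda\nu_i(I)\to0$, so
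$\nu(G(I))=\lambda\nu(I)$.
\end{proof}

\section{No semiconjugacy}\label{nosc}

The obstructions come from the fact that few cylinders keep short
images for a long time. The next lemma replaces Lemma~4.1 of~\cite{MR}.
Its first part does not involve any measure.

\begin{lemma}\label{count}
Let $F$ be a lifting and let $\eps>0$. There are $\delta,C>0$ with the
following properties, where an $n$-cylinder $Z$ is called \emph{long}
if $|F^n(Z)|\ge\delta$.
\begin{itemize}
\item[(a)] All $0$-cylinders are long. Every $j$-cylinder contains at
most $Ce^{\eps r}$ cylinders of order $j+r$ that lie in no long
cylinder of order strictly between $j$ and $j+r$.
\item[(b)] Let $\nu$ be a nonatomic measure and let
$0<\theta<e^{-\eps}$. Assume that for each $k$ there is $C_k$ with
$\nu(Z)\le C_k\theta^n$ for all $n$ and all $n$-cylinders
$Z\subset I_k$. Then $\nu$-almost every point lies in long cylinders of
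infinitely many orders.
\end{itemize}
\end{lemma}

\begin{proof}
Take $q$ with $e^{\eps q}\ge2$, and let $\delta$ be the smallest length
of a $q$-cylinder. An $i$-cylinder $Z$ is cut into $(i+q)$-cylinders by
the preimages of the points of $F^i(Z)\cap P_q$. There are always at
most $N_q(\R)$ pieces, and if $Z$ is not long, there are at most two.
We apply the first bound at order $j$, and the second one at those of
the orders $j+q,j+2q,\dots$ that are smaller than $j+r$. So the number
in (a) is at most $N_q(\R)2^{r/q}$.

For (b), consider the points of a $j$-cylinder that lie in no long
cylinder of higher order. By (a) they form a set of measure at most
$CC_ke^{\eps r}\theta^{j+r}$ for every $r$, that is, a null set.
\end{proof}

If $F$ has constant slope $\lambda>1$, then $n$-cylinders have length
at most $\lambda^{-n}$. In the next two proofs we fix
$\eps<\log\lambda$, so that (b) applies to $m$.

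\begin{lemma}\label{trap}
Let $F$ be a lifting of constant slope $\lambda>1$, and let $E$ be a
Borel set with $F(E)\subset E$ and $0<m(E)<\infty$. Then some iterate
of $F$ maps a compact interval into itself.
\end{lemma}

\begin{proof}
Take a density point of $E$ that lies in long cylinders $Z_n$ of
infinitely many orders $n$. The map $F^n$ is affine on $Z_n$ and
$\delta\le|F^n(Z_n)|\le1$, so $m(F^n(Z_n)\setminus E)\to0$. As $m(E)$
is finite, the intervals $F^n(Z_n)$ stay in a bounded set. A
subsequence of them converges to an interval $U$ with
$m(U\setminus E)=0$.

Consider the maximal intervals contained in $E$ up to a null set. They
are compact and pairwise disjoint, and $F$ maps each of them into
another. Only finitely many have length at least $\delta$. The interval
$U$ contains long cylinders of infinitely many orders, so
$|F^n(U)|\ge\delta$ for infinitely many $n$. Hence the images of $U$
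visit one of the maximal intervals twice, and an iterate of $F$ maps
that interval into itself.
\end{proof}

\begin{lemma}\label{thin}
Let $F$ be a lifting of constant slope $\lambda>1$. Let $X$ be a
nonempty, closed, nowhere dense, $\Z$-invariant set with
$F(X)\subset X$. Then $h(f|_{\pi(X)})<\log\lambda$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the union of the cylinders counted in $N_n(X)$, and let
$N_n'$ be the number of long ones among them. By compactness of the
circle, there is $r$ such that every interval of length $\delta$
contains the closure of an $r$-cylinder, and this closure misses $X$.
Pull such a cylinder back to a long $n$-cylinder. We get an
$(n+r)$-cylinder of length at least $c\lambda^{-n}$ whose closure
misses $X$. Therefore
\[
cN_n'\lambda^{-n}\le m(Y_n)-m(Y_{n+r}),
\]
and so $\sum_nN_n'\lambda^{-n}<\infty$. Grouping the cylinders
according to the last long cylinder containing them, we obtain from
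Lemma~\ref{count}(a)
\[
N_n(X)\le C\sum_{j=0}^nN_j'e^{\eps(n-j)}.
\]
Thus $\sum_nN_n(X)\lambda^{-n}<\infty$. In particular
$N_n(X)<\lambda^n$ for some $n\ge1$, so $\gamma(X)<\log\lambda$. Now
apply Lemma~\ref{entropy}.
\end{proof}

An arbitrary lifting with a finite eigenmeasure has a factor to which
these lemmas apply.

\begin{theorem}\label{necessary}
Assume that a lifting $F$ has a finite $\lambda$-eigenmeasure with
$\lambda>1$. Then some iterate of $F$ maps a compact interval into
itself, and
\[
h_S(f)<\log\lambda\le h(F).
\]
\end{theorem}

\begin{proof}
Let $\nu$ be a probability $\lambda$-eigenmeasure, and put
$\mu(A)=\sum_{k\in\Z}\nu(A+k)$. This is a $\Z$-invariant
$\lambda$-eigenmeasure with $\mu(I_0)=1$. Let $\phi$ be its
distribution function with $\phi(0)=0$. It is continuous and
nondecreasing, $\phi(x+1)=\phi(x)+1$, and $|\phi(x)-x|\le1$. Since
$\mu(F(I))\le\lambda\mu(I)$ for every interval $I$, the map $F$ sends
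fibers of $\phi$ into fibers. So $\phi\circ F=\tilde F\circ\phi$ for a
continuous map $\tilde F$. The equation $T\mu=\lambda\mu$ says that
$\tilde F$ is a lifting of constant slope $\lambda$.

The measure $\tilde\nu=\phi_*\nu$ satisfies
$\tilde\nu(\phi(I))=\nu(I)$ for every interval $I$, so it is a
$\lambda$-eigenmeasure of $\tilde F$. Moreover
$\tilde\nu\le\phi_*\mu=m$. By~\eqref{RN}, its density $\xi$ is
$\tilde F$-invariant almost everywhere. Since $\int\xi\,dm=1$, for
small $a>0$ the set
\[
E=\{x:\xi(\tilde F^n(x))>a\text{ for all }n\ge0\}
\]
has finite positive Lebesgue measure. By Lemma~\ref{trap},
$\tilde F^q(K)\subset K$ for some $q\ge1$ and some compact interval
$K$. Then $F^q$ maps $\phi^{-1}(K)$ into itself, and by (S) we have
$h(F)\ge h(\tilde F)\ge\frac1qh(\tilde F^q|_K)=\log\lambda$.

It remains to estimate $h_S(f)$ when $S\ne\emptyset$. The set
$X=\phi(S)$ is closed and $\Z$-invariant, and $\tilde F(X)\subset X$.
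Because $|\phi(x)-x|\le1$, it lies in the spreading set of $\tilde F$,
so it misses the interior of $K$. If $X$ contained an interval, it
would contain an image of that interval longer than 1, and then
$X=\R$. So $X$ is nowhere dense. All images of a fiber of $\phi$ lie in
fibers, and these have length at most 1. Hence $S$ misses the interiors
of the fibers, and $\phi$ is at most two-to-one on $S$. By (B) and
Lemma~\ref{thin}, $h_S(f)=h(\tilde f|_{\pi(X)})<\log\lambda$.
\end{proof}

\section{Liftings of circle maps}\label{lift}

We now show that the inequality of Theorem~\ref{necessary} is the only
obstruction.

\begin{theorem}\label{main}
Let $f$ be a continuous circle map of degree one that is piecewise
strictly monotone with finitely many pieces, and let $F$ be any of its
liftings. Let $g:[0,1]\to[0,1]$ be a continuous map such that
$g|_{(0,1)}$ is conjugate to $F$. Say that a slope $\lambda$
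\emph{occurs} if $g$ has a nondecreasing semiconjugacy to a map of
$[0,1]$ of constant slope $\lambda$.
\begin{itemize}
\item[(a)] Some slope larger than $1$ occurs if and only if
$h(g)>h_S(f)$. In that case the slope $e^{h(g)}$ occurs, and every
slope $\lambda>1$ that occurs satisfies $h_S(f)<\log\lambda\le h(g)$.
\item[(b)] No slope smaller than $1$ occurs. The slope $1$ occurs if
and only if there are uncountably many points $b$ such that $F$ maps
each of the half-lines $(-\infty,b]$ and $[b,\infty)$ into itself.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (b). A factor of $g$ by a nondecreasing map fixes 0 and
1. If it has constant slope $\lambda\le1$, then it is
$\lambda$-Lipschitz, so it is the identity and $\lambda=1$. In the
coordinates of $F$, the semiconjugacy then satisfies
$\phi\circ F=\phi$. All but countably many fibers of $\phi$ are single
points, and these points have the property stated in (b). Conversely,
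the set of such points $b$ is closed. If it is uncountable, it carries
a nonatomic probability measure. No such point lies strictly between
$x$ and $F(x)$, so the distribution function $\phi$ of this measure
satisfies $\phi\circ F=\phi$.

By (E) and Theorem~\ref{necessary}, for (a) we only have to find a
finite $e^{h(F)}$-eigenmeasure when $h(F)>h_S(f)$. It is enough to find
a finite eigenmeasure with an eigenvalue $\lambda\ge e^{h(F)}$, since
equality then follows from Theorem~\ref{necessary}.

Suppose first that $S$ is empty. Covering $I_0$ by finitely many open
intervals whose images have bounded lengths, we get
$\sup_n|F^n(I_0)|<\infty$. As $h(F)>0$, by (H) some trajectory of $F$
is bounded. Hence all of them are bounded. We have $h(f)\ge h(F)>0$, so
(A) and Lemma~\ref{bounded} give a finite $e^{h(f)}$-eigenmeasure.

Suppose now that $S$ is nonempty. Call the components of
$\R\setminus S$ \emph{gaps}; they are bounded. The images of a compact
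subinterval of a gap $U$ have bounded lengths, so the interior of
$F(U)$ misses $S$. Thus there is a unique gap $U^*$ with
$F(\overline U)\subset\overline{U^*}$, and $(U+1)^*=U^*+1$. A
\emph{cycle} is a periodic orbit of the map $U\mapsto U^*$.

We claim that one cycle carries all the entropy. By (H) and the
variational principle, $h(F)$ is the supremum of the entropies of the
ergodic measures with compact support in $\R$. If such a measure has
entropy larger than $h_S(f)$, then by (B) its support is not contained
in $S$. So it gives positive mass to a gap. By the recurrence theorem
this gap belongs to a cycle, and by ergodicity the measure is carried
by the union of the closures of the gaps of that cycle. One of these
gaps meets $P$; otherwise all iterates of $F$ would be monotone on them
and the entropy would be zero. Up to integer translations there are
only finitely many such cycles. So there is a cycle such that the union
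$V$ of its gaps satisfies $h(F|_{\overline V})=h(F)$.

Put $B=\bigcup_{n\ge0}F^{-n}(V)$ and $\lambda=\rho(B)$. The open set
$B$ is disjoint from $S$. Applying (H) to the return maps of the closed
gaps of the cycle and using~\eqref{radius}, we get
\[
\log\lambda\ge h(F)>h_S(f)\ge\gamma(S).
\]
We will verify the assumption of Lemma~\ref{spectral} with $W_n$ equal
to the closed $nM$-neighborhood of $\overline V$.

Let $y\in B\setminus F^n(P_n)$ and $x\in F^{-n}(y)\setminus W_n$. Let
$U_0$ be the gap containing $x$, and put $U_{j+1}=U_j^*$. This sequence
eventually enters our cycle. For $j\le n$ the point $F^j(x)$ belongs to
$B\setminus\overline V$, so it lies in $U_j$, and $U_j$ is not in the
cycle. The gaps $U_0,\dots,U_n$ are distinct modulo 1. Indeed, let
$U_j=U_i+k$ with $i<j\le n$. If $k\ne0$, the sequence of gaps is
unbounded, and if $k=0$, then $U_i$ is periodic and hence belongs to
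our cycle. Both are impossible. Therefore at most $d=\#(P\cap[0,1))$ of
these gaps meet $P$.

Let $Z$ be the $n$-cylinder that contains the points immediately to the
right of the left endpoint of $U_0$. Its closure meets $S$, and
$F^j(Z)$ meets $U_j$ for all $j\le n$. If $U_j$ misses $P$, then
$F^j(Z)$ and $F^j(x)$ lie in the same $P$-basic interval. So the
itinerary of $x$ differs from that of $Z$ in at most $d$ places.
Itineraries are words of length $n+1$ in $d$ letters, and distinct
points $x$ have distinct itineraries. Hence
\[
\#\big(F^{-n}(y)\setminus W_n\big)\le\big((n+1)d\big)^dN_n(S)
=o(\lambda^n).
\]
Lemma~\ref{spectral} now gives a finite $\lambda$-eigenmeasure.
\end{proof}

\begin{remark}\label{notrap}
If any slope occurs, then an iterate of $F$ maps a compact interval
into itself. For $\lambda>1$ this is in Theorem~\ref{necessary}, and
for $\lambda=1$ we can take $[b,b+1]$. So the conclusion of
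\cite[Theorem~5.1]{MR} holds for every lifting without such an
interval. This includes all transitive liftings. It also includes every
lifting of a transitive circle map that has at least one unbounded
trajectory. Indeed, the compact orbit of such an interval would project
onto the whole circle, and all trajectories would be bounded.
\end{remark}

\section{Unbounded intervals}\label{unb}

In this section $F$ is a transitive lifting, and we look for all of its
eigenmeasures. Apply (M) to the intervals of a fine finite partition of
$I_0$. We find that for all $\delta,D>0$ there is an integer
$L(\delta,D)\ge1$ such that
\begin{equation}\label{uniform}
F^n(I)\supset[x-D,x+D]\quad\text{if }x\in I,\ |I|\ge\delta,\
n\ge L(\delta,D).
\end{equation}
In particular, the lengths of $n$-cylinders tend to zero uniformly.

Let $c_n(k)$ be the largest number of times that $I_0$ covers $I_k$
under $F^n$. It is at most $N_n(\R)$, it vanishes for $|k|>Mn$, and
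\begin{equation}\label{conv}
c_{n+r}(k)\ge\sum_jc_n(j)c_r(k-j).
\end{equation}
Thus the sums $\Phi_n(t)=\sum_kc_n(k)e^{tk}$ are supermultiplicative in
$n$, and they are positive for large $n$. We define
\[
p(t)=\lim_{n\to\infty}\tfrac1n\log\Phi_n(t)
=\sup_{n\ge1}\tfrac1n\log\Phi_n(t).
\]
This function is finite and convex. It tends to infinity with $|t|$,
because $c_n(\pm1)\ge1$ for large $n$. By (H) and (M) we also have
\begin{equation}\label{loops}
h(F)=\sup\nolimits_n\tfrac1n\log c_n(0).
\end{equation}

An eigenmeasure may grow exponentially along the line. So it is not
clear that cylinders whose images travel fast have small measure, as
Lemma~\ref{count}(b) requires. To prove that they do, we show that even
the most distant places that can be reached are covered many times
after a bounded delay.

\begin{lemma}\label{front}
There is $L$ such that for every $N$ there is $q\ge1$ with
$c_{q+L}(k)\ge N$ for all integers $k$ at distance at most $2$ from
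$F^q(I_0)$.
\end{lemma}

\begin{proof}
Let $l=L(1/2,2)$. Then $c_l(0)\ge2$, and $F^l$ maps every unit interval
onto an interval of length at least 2. Put $b_r=\max F^{rl}(I_0)$ and
$D_r=[b_r-1,b_r]$. Then $D_0=I_0$ and $D_r\subset F^{rl}(I_0)$. Since
$F^l(x+1)>F^l(x)$, the maximum of $F^l$ on $F^{rl}(I_0)$ is attained in
$D_r$. Hence under $F^l$ the interval $D_r$ covers both $D_{r+1}$ and
$D_{r+1}-1$, while $D_r-1$ covers $D_{r+1}-1$. By induction, under
$F^{rl}$ the interval $I_0$ covers $D_r$ once and covers the interval
$D_r-1$ at least $r$ times.

Put $L=L(1,Ml+4)$ and $q=Nl$, where we may assume that $N$ is a
positive integer. Let $0\le k\le b_N+2$, and let $r\le N$ be the
smallest index with $k\le b_r+2$. Then $|k-b_r|\le Ml+2$, so
by~\eqref{uniform} both $D_r$ and $D_r-1$ cover $I_k$ under $F^L$. Thus
$c_{rl+L}(k)\ge r+1$, and by~\eqref{conv},
\[
c_{q+L}(k)\ge2^{N-r}(r+1)\ge N.
\]
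For negative $k$ we use minima in place of maxima.
\end{proof}

\begin{lemma}\label{decay}
For every $\lambda>0$ there are $C>0$ and $\theta<1$ with the following
property. If positive numbers $v_k$, $k\in\Z$, satisfy
\begin{equation}\label{super}
c_n(j)v_{k+j}\le\lambda^nv_k\quad\text{for all }n,j,k,
\end{equation}
then $v_{k\pm1}\le Cv_k$ for all $k$, and
$v_{\lfloor F^n(x)\rfloor}\le C(\theta\lambda)^nv_{\lfloor x\rfloor}$
for all $x$ and $n$.
\end{lemma}

\begin{proof}
The first inequality holds because $c_n(\pm1)\ge1$ for some $n$. Apply
Lemma~\ref{front} with $N\ge2\lambda^L$. The integer
$j=\lfloor F^q(x)\rfloor-\lfloor x\rfloor$ is at distance at most 1
from $F^q(I_0)$, so~\eqref{super} gives
$v_{\lfloor F^q(x)\rfloor}\le\frac12\lambda^qv_{\lfloor x\rfloor}$.
Iterating this, we get the second inequality with $\theta=2^{-1/q}$ for
the multiples of $q$. By the first inequality, fewer than $q$
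additional steps change only the constant.
\end{proof}

Let $\nu$ be a $\lambda$-eigenmeasure. By~\eqref{cover}, the numbers
$v_k=\nu(I_k)$ satisfy~\eqref{super}. So for every $n$-cylinder
$Z\subset I_k$,
\begin{equation}\label{small}
\nu(Z)=\lambda^{-n}\nu(F^n(Z))\le C\theta^n\nu(I_k).
\end{equation}
For a given $\lambda$ we define long cylinders using an $\eps$ with
$\theta<e^{-\eps}$, and we put $L'=L(\delta,1)$. Then for every
$\lambda$-eigenmeasure, almost every point lies in long cylinders of
infinitely many orders.

\begin{lemma}\label{compare}
If $\nu$ and $\nu'$ are $\lambda$-eigenmeasures and
$\nu'(I_k)\le\nu(I_k)$ for all $k$, then $\nu'\le\lambda^{L'}\nu$.
\end{lemma}

\begin{proof}
Let $Z$ be a long $n$-cylinder with $F^n(Z)\subset I_k$. It covers
$I_k$ under $F^{n+L'}$, so
\[
\nu'(Z)\le\lambda^{-n}\nu'(I_k)\le\lambda^{-n}\nu(I_k)
\le\lambda^{L'}\nu(Z).
\]
Up to a $\nu'$-null set, every open set is the disjoint union of the
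maximal long cylinders contained in it. So the inequality holds for
open sets, and by regularity for all Borel sets.
\end{proof}

\begin{lemma}\label{value}
If $\nu$ is a $\lambda$-eigenmeasure and
$e^{t-\eta}\le\nu(I_{k+1})/\nu(I_k)\le e^{t+\eta}$ for all $k$, then
$|\log\lambda-p(t)|\le M\eta$.
\end{lemma}

\begin{proof}
Assume that $\nu(I_0)=1$, and put $\Sigma_n=\sum_kc_n(k)\nu(I_k)$. This
number differs from $\Phi_n(t)$ by a factor of at most $e^{\eta Mn}$.
So it suffices to prove that $\limsup_n\Sigma_n^{1/n}=\lambda$.
By~\eqref{cover} we have $\Sigma_n\le\lambda^n$. On the other hand, at
most $c_{n+L'}(k)$ long $n$-cylinders in $I_0$ are mapped by $F^n$ into
$I_k$. Thus the long $n$-cylinders in $I_0$ have total measure at most
$\lambda^{-n}\Sigma_{n+L'}$. By the Borel--Cantelli lemma, the sum of
these numbers is infinite.
\end{proof}

For a measure $\nu$ write $\nu^+(A)=\nu(A+1)$. If $\nu$ is a
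$\lambda$-eigenmeasure, then so is $\nu^+$.

\begin{lemma}\label{shift}
Let $\nu$ be a $\lambda$-eigenmeasure. Then
$C^{-1}\nu\le\nu^+\le C\nu$, and $\xi=d\nu^+/d\nu$ satisfies
$p(\log\xi)=\log\lambda$ almost everywhere. Every Borel function that
is $F$-invariant almost everywhere is $\Z$-invariant almost everywhere.
\end{lemma}

\begin{proof}
The inequalities follow from Lemmas~\ref{decay} and~\ref{compare}. Let
$E$ be a set of positive measure with $F^{-1}(E)=E$ up to a null set.
By~\eqref{RN}, $\nu|_E$ is an eigenmeasure. So it is equivalent to
$(\nu|_E)^+=\nu^+|_{E-1}$, and therefore $E=E-1$ up to a null set.
Applied to superlevel sets, this proves the last statement.

By~\eqref{RN}, $\xi$ is $F$-invariant. Let $t$ belong to the essential
range of $\log\xi$, and take $E=\{|\log\xi-t|\le\eta\}$ with $\eta>0$.
Since $\nu(E\cap I_{k+1})=\int_{E\cap I_k}\xi\,d\nu$,
Lemma~\ref{value} applies to $\nu|_E$. Letting $\eta\to0$, we get
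$p(t)=\log\lambda$.
\end{proof}

\begin{theorem}\label{class}
Let $F$ be a transitive lifting.
\begin{itemize}
\item[(a)] For every $t\in\R$ there is exactly one eigenmeasure $\mu_t$
with $\mu_t^+=e^t\mu_t$ and $\mu_t(I_0)=1$. Its eigenvalue is
$e^{p(t)}$.
\item[(b)] The function $p$ takes each value at most twice. Moreover,
$\min p=h(F)$ and $p(0)=h(f)$.
\item[(c)] The $\lambda$-eigenmeasures are exactly the nonzero linear
combinations, with nonnegative coefficients, of the measures $\mu_t$
with $p(t)=\log\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $Q$ be the smallest set that contains $P$ and is closed under
taking images and preimages. It is countable, dense and $\Z$-invariant.
Consider the nonnegative additive functions $w$ of compact intervals
with endpoints in $Q$ such that $w(I+1)=e^tw(I)$ and $w(I_0)=1$. They
form a convex set $\mathcal K$, compact for pointwise convergence. It
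contains a multiple of $I\mapsto\int_Ie^{tx}\,dx$. Put
$(Tw)(I)=\sum w(F(I'))$, where $I'$ runs over the closed pieces into
which $P$ cuts $I$. Since $F(I_0)$ contains a unit interval,
$(Tw)(I_0)>0$. So $w\mapsto Tw/(Tw)(I_0)$ is a continuous map of
$\mathcal K$ into itself. By the Schauder--Tychonoff theorem there are
$w\in\mathcal K$ and $\lambda>0$ with $Tw=\lambda w$.

We have $w(F^n(I))\le\lambda^nw(I)$, with equality if $F^n$ is monotone
on $I$. The subintervals in the definition of $c_n(j)$ can be chosen
with endpoints in $F^{-n}(\Z)\subset Q$, so the numbers $w(I_k)=e^{tk}$
satisfy~\eqref{super}. Hence~\eqref{small} holds for $w$ and the
closures of cylinders. It follows that the distribution function of $w$
has no jumps, and extends from $Q$ to a continuous nondecreasing
function on $\R$. Its Stieltjes measure is the required $\mu_t$.

By Lemma~\ref{value}, every eigenmeasure $\mu$ with $\mu^+=e^t\mu$ has
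eigenvalue $e^{p(t)}$. By Lemma~\ref{compare}, it satisfies
$\mu\ge a\mu_t$ for some $a>0$. Take the largest such $a$. If
$\mu-a\mu_t$ were nonzero, the same argument would apply to it,
contrary to the choice of $a$. This proves uniqueness.

(b) Suppose that $p$ has the same value at $t_1<t_2<t_3$. Put
$\nu=\mu_{t_1}+\mu_{t_2}+\mu_{t_3}$, $\xi=d\nu^+/d\nu$ and
$\xi_i=d\mu_{t_i}/d\nu$. By~\eqref{RN} and Lemma~\ref{shift}, the
functions $\xi_i$ are $\Z$-invariant. Therefore
$e^{t_i}\xi_i\nu=\mu_{t_i}^+=\xi_i\xi\nu$, and $\mu_{t_i}$ is
concentrated on the set $\{\xi=e^{t_i}\}$. So the three measures are
mutually singular. However, $e^{t_2k}\le e^{t_1k}+e^{t_3k}$ for all
$k$, and Lemma~\ref{compare} gives
$\mu_{t_2}\le C(\mu_{t_1}+\mu_{t_3})$. This is a contradiction.

The distribution function of $\mu_0$ conjugates $f$ to a circle map of
constant slope $e^{p(0)}$, so $p(0)=h(f)$ by (S).

By~\eqref{loops}, $p\ge h(F)$. Let $n\ge l=L(1,2)$, so that
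$c_n(\pm1)>0$, and let $t_n$ minimize $\Phi_n$. The random walk with
step distribution $c_n(k)e^{t_nk}/\Phi_n(t_n)$ has bounded steps and
mean zero, so it is recurrent. By~\eqref{conv} and~\eqref{loops}, its
probability of being back at 0 after $j$ steps is at most
$e^{njh(F)}/\Phi_n(t_n)^j$. The sum of these probabilities is infinite,
so $\Phi_n(t_n)\le e^{nh(F)}$. Thus the compact sets
$\{t:\Phi_n(t)\le e^{nh(F)}\}$ are nonempty. They decrease along
$n=2^il$, because $\Phi_{2n}\ge\Phi_n^2$. At a common point of these
sets, $p(t)\le h(F)$.

(c) Let $\nu$ be a $\lambda$-eigenmeasure. By Lemma~\ref{shift} and
(b), $\nu$ is the sum of its restrictions to the at most two sets
$\{d\nu^+/d\nu=e^t\}$ with $p(t)=\log\lambda$. Up to null sets, these
sets are invariant under $F^{-1}$ and under $\Z$. By (a), each
restriction is a multiple of the corresponding $\mu_t$. The converse is
clear.
\end{proof}

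As in~\cite{MR2}, a map of an interval $[a,b]\subset[-\infty,\infty]$
has constant slope $\lambda$ if it is continuous, and affine with slope
$\pm\lambda$ on each component of the complement of a closed countable
set. Call such a map a \emph{model} of $F$ if $g$ has a nondecreasing
semiconjugacy onto it.

\begin{theorem}\label{models}
Let $F$ be a transitive lifting. The semiconjugacies to models of slope
$\lambda$ are exactly the distribution functions of the measures in
Theorem~\ref{class}(c), and all of them are conjugacies. No model acts
on a bounded interval. A model of slope $\lambda$ exists
\begin{itemize}
\item[(a)] on the whole line if and only if $\log\lambda\ge h(f)$;
\item[(b)] on a half-line if and only if $\log\lambda>h(g)$ or
$\log\lambda=h(g)<h(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
A semiconjugacy that is constant on an interval is constant on all its
images, hence everywhere by (M). So the semiconjugacy is a
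homeomorphism, and it pulls $m$ back to a $\lambda$-eigenmeasure on
$\R$. Conversely, an eigenmeasure is positive on intervals, so its
distribution function conjugates $F$ to a map of constant slope.

The measure $\mu_t$ is infinite near $+\infty$ exactly when $t\ge0$,
and near $-\infty$ exactly when $t\le0$. So the interval is never
bounded. We can get the whole line if and only if the equation
$p(t)=\log\lambda$ has a root $t\le0$ and a root $t\ge0$, that is, if
$p(0)\le\log\lambda$. We can get a half-line if and only if it has a
nonzero root. Now use Theorem~\ref{class}(b).
\end{proof}

\section{Perturbations}\label{pert}

In this section $F$ is a transitive lifting, and $G$ is a transitive
perturbed lifting that agrees with $F$ outside a compact set. A
translate of an eigenmeasure of $G$ need not be an eigenmeasure, so the
proof of Theorem~\ref{necessary} is not available. Instead we count the
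trajectories that arrive from far away.

\begin{lemma}\label{arrive}
If $G$ has a finite $\lambda$-eigenmeasure, then $\log\lambda>h(f)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability $\lambda$-eigenmeasure of $G$.
By~\eqref{lower}, $\lambda>1$. Changing coordinates by means of
$\mu_0$, we may assume that $F$ has constant slope $\beta=e^{h(f)}$.
Suppose that $\lambda\le\beta$. Cylinders and the constants $M,L,L'$
will refer to $F$.

Since $F$ has no finite eigenmeasure, Lemma~\ref{bounded} shows that
$m$-almost every trajectory of $F$ is unbounded. After a reflection if
necessary, the trajectories that are unbounded below start from a
$\Z$-invariant set of positive Lebesgue measure. Take an integer $R$
with $G=F$ on $[R,\infty)$. Let $\tau(x)$ be the first time $n\ge0$
with $G^n(x)\le R$; it is the same for $F$ and for $G$. Let $e_n$ be
the number of $n$-cylinders on which $\tau=n$. Each of them has length
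at most $\beta^{-n}\le\lambda^{-n}$, so
\begin{equation}\label{diverge}
\sum_{n\ge1}e_n\lambda^{-n}\ge m(\{0<\tau<\infty\})=\infty.
\end{equation}
We will show that this series converges.

Take $q$ from Lemma~\ref{front} for $N\ge2\lambda^L$, and put
$d=\lceil\max_x(x-F^q(x))\rceil$. By (M), $d\ge1$. The integer $-d$ is
at distance at most 2 from $F^q(I_0)$, so
\begin{equation}\label{fast}
c_{q+L}(-d)\ge2\lambda^L,\qquad F^q(x)\ge x-d\quad\text{for all }x.
\end{equation}
Define long cylinders using an $\eps$ with $e^{\eps q}<2$ and
$e^\eps<\lambda$, and put $L'=L(\delta,1)$. We claim that there is an
integer $A$ such that for every $k\ge0$ and every interval
$I\subset I_{R+k}$ with $|I|\ge\delta$,
\begin{equation}\label{claim}
\nu\big(I\cap\{\tau\le A(k+1)\}\big)\ge c\,(2\lambda^{-q})^{k/d}.
\end{equation}
Fix an integer $k_0\ge M(q+L+L')+d$. By (M), there is one iterate of
$G$ under which all such intervals with $k\le k_0$ cover $I_{R-1}$.
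This gives~\eqref{claim} for $k\le k_0$. For $k>k_0$ put
$i=\lceil(k-k_0)/d\rceil$, so that $0\le k-id\le k_0$. To the right of
$R+k_0$, the first $q+L+L'$ iterates of $F$ and $G$ agree. So
by~\eqref{uniform} and~\eqref{fast}, $I$ covers $I_{R+k-id}$ at least
$(2\lambda^L)^i$ times under $G^{L'+i(q+L)}$. Now~\eqref{cover} and the
case already treated give~\eqref{claim}, since $i-k/d$ is bounded.

Let $\mathcal Z_{j,k}$ be the set of long $j$-cylinders $Z$ with
$\tau>j$ on $Z$ and $F^j(Z)\subset I_{R+k}$. On such a cylinder
$G^j=F^j$ is monotone. So by~\eqref{claim}, the set
$Z\cap\{j<\tau\le j+A(k+1)\}$ has $\nu$-measure at least
$c\lambda^{-j}(2\lambda^{-q})^{k/d}$. For fixed $k$, each point belongs
to at most $A(k+1)$ of these sets. Since $\nu(\R)=1$, we get
\[
H_k:=\sum_{j\ge0}\lambda^{-j}\,\#\mathcal Z_{j,k}
\le C(k+1)(\lambda^q/2)^{k/d}.
\]

Take a cylinder counted in $e_n$, and let $j$ be the largest order
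smaller than $n$ of a long cylinder containing it. That long cylinder
belongs to some $\mathcal Z_{j,k}$. By the second inequality
of~\eqref{fast}, $r=n-j$ is at least $qk/d-C$. Hence
Lemma~\ref{count}(a) gives
\[
\sum_{n\ge1}e_n\lambda^{-n}
\le C\sum_{k\ge0}H_k\sum_{r\ge qk/d-C}\Big(\frac{e^\eps}\lambda\Big)^r
\le C\sum_{k\ge0}(k+1)\Big(\frac{e^{\eps q}}2\Big)^{k/d}<\infty.
\]
This contradicts~\eqref{diverge}.
\end{proof}

\begin{theorem}\label{perturb}
Let $F$ be a transitive lifting of a circle map $f$. Let $G$ be a
transitive perturbed lifting that agrees with $F$ outside a compact
set, and let $g$ be the interval map obtained from $G$. Then $g$ has a
nondecreasing semiconjugacy to a map of $[0,1]$ of constant slope if
and only if $h(g)>h(f)$. Any such semiconjugacy is a conjugacy, and the
slope is $e^{h(g)}$.
\end{theorem}

\begin{proof}
Assume that $h(G)>h(f)$. By (H) and~\eqref{radius}, the spectral radius
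$\lambda=\rho(\R)$ for $G$ is at least $e^{h(G)}$. Outside some compact
set $W_n$ we have $G^n=F^n$. So
$\#(G^{-n}(y)\setminus W_n)\le N_n(\R)$ for all but countably many $y$,
and $N_n(\R)=o(\lambda^n)$ by Lemma~\ref{entropy}.
Lemma~\ref{spectral} and (E) give the semiconjugacy.

Conversely, let $\nu$ be a probability $\lambda$-eigenmeasure of $G$.
By Lemma~\ref{arrive} and~\eqref{lower}, it suffices to show that
$\log\lambda\le h(G)$. By Lemmas~\ref{arrive} and~\ref{entropy}, there
is $q$ with $A:=\max(2,N_q(\R))<\lambda^q$. Add the turning points of
$G$ to $P$, and define the cylinders of $G$ as for liftings. Let $W$ be
a compact interval with integer endpoints, outside which the
$q$-cylinders of $F$ and $G$ coincide. Let $\delta$ be the smallest
length of a $q$-cylinder of $G$. Call an $n$-cylinder $Z$ of $G$
\emph{central} if $G^n(Z)\subset W$ and $|G^n(Z)|\ge\delta$.

An $n$-cylinder that is not central contains at most $A$ cylinders of
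order $n+q$, and every $n$-cylinder has measure at most $\lambda^{-n}$.
As in Lemma~\ref{count}(b), it follows that almost every point lies in
central cylinders of infinitely many orders. Let $r_n$ be the number of
central $n$-cylinders in $W$. By the Borel--Cantelli lemma,
$\sum_nr_n\lambda^{-n}=\infty$. By (M) there is $l$ such that every
subinterval of $W$ of length $\delta$ covers $W$ under $G^l$. So $W$
covers itself $r_n$ times under $G^{n+l}$, and (H) gives
$h(G)\ge\log\lambda$. Finally, the semiconjugacy is injective by (M),
as in Theorem~\ref{models}.
\end{proof}

\section{Examples}\label{examp}

Our first family shows that an invariant interval of positive entropy
is not enough for a semiconjugacy. Let $u\ge3$ be odd. Let $F_u$ be the
lifting that fixes $0$ and $1/2$ and maps $[0,1/2]$ onto itself with
$u$ full affine branches. On $A=[1/2,1]$ let it have slope $\pm11$ and
pass successively through the values $1/2,-1,2,1$. In the circle, the
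arc $A$ covers itself five times. The set $\pi(S)$ differs from the
Cantor set of these five branches by at most a countable set, so
$h_S(f_u)=\log5$. Moreover,
\[
\log u\le h(F_u)\le h(f_u)=\log\max(u,5).
\]
By Theorem~\ref{main}, there is a semiconjugacy to an interval map of
constant slope for $u\ge7$, and there is none for $u=3$ or $u=5$.

The second family illustrates Sections~\ref{unb} and~\ref{pert}. Let
$F$ be the lifting of slope 7 that passes on $I_0$ successively through
the values $0,-1,2,1,2,1$. Thus $I_0$ covers $I_{-1}$, $I_0$ and $I_1$
respectively 2, 1 and 4 times. For even $u\ge0$, let $G_u$ be obtained
by adding $u$ more passes over $I_0$ to the graph above $I_0$ only,
with slope $7+u$ there. These maps are transitive, because the images
of any interval grow until they contain some $I_k$. For $F=G_0$ we have
\[
p(t)=\log(2e^{-t}+1+4e^t).
\]
So $F$ has models on a half-line exactly for $\lambda\ge1+4\sqrt2$, and
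on the whole line exactly for $\lambda\ge7$.

In the transition graph of $G_u$ on the intervals $I_k$, the excursions
from $I_0$ to one side have a generating function $\Psi$ with
$\Psi=8z^2/(1-z-\Psi)$. So the generating function of all loops at
$I_0$ is
\[
\frac1{1-(1+u)z-2\Psi}=\frac1{\sqrt{(1-z)^2-32z^2}-uz},
\]
and $h(G_u)=\log\big(1+\sqrt{32+u^2}\,\big)$. By
Theorem~\ref{perturb}, there is a model on a bounded interval exactly
when $u\ge4$. The map $G_2$ lies on the threshold, with
$h(G_2)=h(f)=\log7$.

Finally, we show that the number of pieces of the circle map has to be
finite. The construction hides a transient random walk near a fixed
point. Such walks are familiar for maps with infinitely many branches;
see for instance~\cite{BT}.

\begin{theorem}\label{counter}
There is a continuous circle map $f$ of degree one and constant slope
$11$ whose turning points accumulate at only one point, and which has a
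transitive lifting $F$, such that the interval map $g$ obtained from
$F$ is conjugate to a map of $[0,1]$ of constant slope $11$.
\end{theorem}

\begin{proof}
Put $A_j=[2^{-j-1},2^{-j}]$ for $j\ge0$. The map $F$ will fix 0 and the
endpoints of all $A_j$, and will have slope $\pm11$. On $A_0$ it passes
successively through the values $1/2,-1,2,1$. On $A_j$ with $j\ge1$,
its value goes down across $A_{j+1}$ and back six times, then up across
$A_j$, and then up across $A_{j-1}$ and back. This is consistent with
the slope, because
\begin{equation}\label{eleven}
12|A_{j+1}|+|A_j|+2|A_{j-1}|=(6+1+4)|A_j|.
\end{equation}
Extend $F$ by $F(x+1)=F(x)+1$. It is continuous, and its turning points
accumulate only at the integers.

A closed countable set $P$ cuts the line into intervals, each of which
is mapped affinely onto an integer translate of some $A_j$. If a
compact interval has at most one point of $P$ in its interior, then its
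image is at least $11/2$ times longer. So some image of any interval
contains a $P$-basic interval. Later images contain some $A_j+k$, then
$A_0+k$, then $[k-1,k+2]$, $[k-2,k+3]$, and so on. Hence $F$ is
transitive and has the property stated in (M).

Choose a point of $A_1$ uniformly at random, and record the indices $j$
of the intervals $A_j$ visited by its trajectory. By~\eqref{eleven},
until they reach 0 these indices perform a random walk with steps
$+1,0,-1$ of probabilities $6/11$, $1/11$, $4/11$. With probability
$1/3$ this walk never reaches 0, and then the trajectory is bounded.
Lemma~\ref{bounded}, applied to $m$, gives a finite eigenmeasure with
eigenvalue 11. By (E) there is a semiconjugacy of $g$ to an interval
map of slope 11, and it is injective as in Theorem~\ref{models}.
\end{proof}

\begin{remark}
For this map $S=\R$, and $h(g)\le h(f)=h_S(f)$ by (H) and (B). So
neither \cite[Theorem~5.1]{MR} nor the criterion of Theorem~\ref{main}
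extends to circle maps with countably many pieces.
\end{remark}

\end{document}
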